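# Convergent mass expansion in mass-independent Wilsonian renormalization

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the mass-independent Wilsonian scheme of Pernici and Raciti, the Green functions of $g\phi^4$ have a limit for vanishing mass. We prove that at every loop order this limit is the first term of a convergent series in powers and logarithms of the mass.

At non-exceptional momenta the series represents the $l$-loop $k$-point function for $m<\eta/K$. Here $\eta$ is the smallest partial sum of the momenta, $K=(cN)^{3N}$, $N=3(l+k)$, and $c$ is an absolute constant. In position space the series converges for every mass, and the coefficient of each power of $\ln m$ is an entire function of exponential type.

The same holds, with the same $K$, in every four-dimensional theory of scalar, spinor and Feynman-gauge vector fields which is renormalizable by power counting and infrared finite for $m>0$. We construct the mass-independent scheme for these theories, and we derive its renormalization group equation for general theories of massive scalars and spinors.

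## Introduction

A mass-independent renormalization scheme [1] relates the behavior of a massive theory at large momenta to the massless theory. To use this relation at a finite value of the mass one needs to know the mass corrections, and whether they can be summed.

Pernici and Raciti [2] constructed such a scheme for $g\phi^4$ by combining the hard-soft (HS) splitting of [3] with the flow equation [4,5]. They proved the renormalization group equation and the existence of the limit $m\to0$ at non-exceptional momenta. They asked whether the scheme extends to any renormalizable theory with masses. A closely related construction for $g\phi^4$ is due to Sonoda [6]. Outside the Wilsonian framework, minimal subtraction is mass-independent in general [7]. Massless theories have been treated with the flow equation in [8,9].

Euclidean amplitudes are known to have an *asymptotic* expansion in powers and logarithms of the mass [10–12]; position space versions are given in [13,14]. A non-zero radius of convergence is commonly observed in momentum space [15]. For a single integral at fixed kinematics it is expected from the regular singularities of its differential equations [16]. We know of no estimate of this radius which is valid for all graphs and all non-exceptional momenta.

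The closest all-order result is the convergence of the operator product expansion in $g\phi^4$. It was proved by Hollands and Kopper [17], with a remainder of order $K^D/\sqrt{D!}$, and extended to the massless theory in [18]. That expansion is made in position space at fixed mass, and its coefficients are not expanded in $m$.

Our results are the following.

i) At each loop order the mass expansion converges to the Green function. In momentum space we give an explicit radius, independent of the model and of the mass ratios. In position space the radius is infinite and the coefficients decrease at the optimal factorial rate (Theorem 3).

ii) The mass-independent HS scheme exists for general field content (Theorem 1). For scalars and spinors it has an exact renormalization group equation (Theorem 2). This answers the question of [2] at the level of power counting; we do not treat the Ward identities of gauge theories.

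The main result is i); the proof of ii) adapts the methods of [2,5,6,19]. From [17] we take the use of the exponential cut-off for estimates at all orders in the momenta, and the norm on the momenta.

The idea of the proof is to let the HS scale depend on the order of the expansion. We expand the Wilsonian vertices in powers of $\Lambda$ at fixed $m/\Lambda$, as in the method of Frobenius. In momentum space the remainder of order $D$ is bounded only by $(K\Lambda\sqrt D/\eta)^D$. However, the soft modes can be integrated starting from $\Lambda=m/\sqrt D$ at the cost of a factor $e^D$, and this choice removes the factorial.

In the first section we construct the scheme and derive the renormalization group equation. In the second we state the expansion theorem and compare it with low orders. In the third we prove it. The technical lemmas are proved in three appendices.

## I. Mass-independent renormalization of a general theory

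### A. Flow equation and renormalization conditions

Consider finitely many Euclidean fields $\phi_a$ in four dimensions. Their dimensions are $d_a=1$ (scalars, vectors, ghosts) or $d_a=3/2$ (spinors). We omit component indices and the usual signs for anticommuting fields, which affect no estimate.

We write each dimensionful parameter as a power of one mass $m$ times a dimensionless number. Let $\mathcal V$ be the finite-dimensional space of Euclidean invariant local functionals, modulo constants, whose density is a polynomial of dimension four in the fields, their derivatives and $m$. The classical action is $S=\frac12\phi Q\phi+V\in\mathcal V$, with $V$ at least cubic in the fields. The propagator is assumed to have the form

$$\Delta=Q^{-1}=H^{-1}Y,\qquad H=p^2+m^2\mathcal M,\qquad 0\le\mathcal M\le1. \tag{1}$$

Here $\mathcal M$ is a constant Hermitian matrix and $Y_{ab}(p,m)$ is a homogeneous polynomial of degree $d_a+d_b-2$. Neither matrix connects fields of different dimension. The bound $\mathcal M\le1$ is a normalization: one can take $m$ to be the largest mass.

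For scalars, and for vectors in the 't Hooft–Feynman gauge, $Y=1$. For spinors with $Q=i\gamma\cdot p+m(M\Pi_++M^\dagger\Pi_-)$, where $\Pi_\pm$ are the chiral projectors, $Y=-i\gamma\cdot p+m(M^\dagger\Pi_++M\Pi_-)$.

We use the exponential cut-off, which is among those considered in [2]:

$$\Delta^{\Lambda\Lambda_0}=\int_{\Lambda_0^{-2}}^{\Lambda^{-2}}d\alpha\,e^{-\alpha H}Y,\qquad \dot\Delta\equiv\Lambda\partial_\Lambda\Delta^{\Lambda\Lambda_0}=-2\Lambda^{-2}e^{-H/\Lambda^2}Y. \tag{2}$$

We write $\Delta^\Lambda=\Delta^{\Lambda\infty}$. The generator $L$ of the connected amputated Green functions with hard propagators satisfies, up to field-independent terms,

$$\Lambda\partial_\Lambda L=\tfrac\hbar2\,{\rm tr}\,\dot\Delta L''-\tfrac12L'\dot\Delta L'. \tag{3}$$

Operator insertions satisfy the linearized equation

$$\Lambda\partial_\Lambda O=\mathcal KO\equiv\tfrac\hbar2\,{\rm tr}\,\dot\Delta O''-L'\dot\Delta O'. \tag{4}$$

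A vertex $L_n^{(l)}(\Lambda;y)$ depends on $y=(p_1,\dots,p_n,m)$, which we allow to be complex. Let $d$ be the sum of the dimensions of its legs, which is an integer, and put $\omega=4-d$. The vertices with $l=0$, $n\le2$ are zero.

For the other vertices we define the *height* $I=3l+n-3\ge0$. In the equation for a vertex of height $I$, the first term of (3) contains a vertex of height $I-1$. The second contains two vertices whose heights add up to $I-1$.

We use the norm

$$\|y\|^2=|m|^2+\max_{Z\subset\{1,\dots,n\}}\Big|\sum_{i\in Z}p_i\Big|^2. \tag{5}$$

It satisfies $\|{\rm Re}\,y\|,\|{\rm Im}\,y\|\le\|y\|$ and $\|y\|^2\le\|{\rm Re}\,y\|^2+\|{\rm Im}\,y\|^2$.

A *scaling function of degree* $\nu$ is a finite sum

$$u(\Lambda;y)=\Lambda^\nu\sum_jg_j(y/\Lambda)\ln^j\Lambda \tag{6}$$

with entire functions $g_j$. It has *index* $B$ if

$$|g_j(z)|\le C(1+\|z\|)^A\exp\big(B\|{\rm Im}\,z\|^2\big). \tag{7}$$

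Throughout, $C$ and $A$ denote constants which may change from line to line, and $c,c_0,c_1,c_2$ denote absolute constants. By (1) and (2), $\dot\Delta_{ab}$ and $\Delta^\Lambda_{ab}$ have degree $d_a+d_b-4$ and index $1$. The bound on $\dot\Delta$ contains the further factor $\exp(-|{\rm Re}\,p|^2/\Lambda^2)$.

Let $[u]_s$ be the homogeneous term of degree $s$ in the Taylor series of $u$ in $y$. The terms $[L_n]_\omega$ form an element $\pi L$ of $\mathcal V$, the marginal part of $L$. Choose arbitrary $\rho^{(l)}\in\mathcal V$ and impose

$$\begin{aligned}
&[L_n^{\Lambda_0\Lambda_0}]_s=0\quad(s>\omega),\qquad \lim_{\Lambda\to0}[L_n^{\Lambda\Lambda_0}]_s=0\quad(s<\omega),\\
&\pi L^{\Lambda_R\Lambda_0}=\rho\equiv V+\sum_{l\ge1}\hbar^l\rho^{(l)}.
\end{aligned} \tag{8}$$

The first condition says that the bare action is local and polynomial in $m$. For $g\phi^4$ with $\rho=V$, these are the mass-independent conditions of [2].

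**Theorem 1.** *Equations (3) and (8) have a unique solution. For $\Lambda_0\to\infty$ each vertex tends to a scaling function $L_n^{(l)}(\Lambda;y)$ of degree $\omega$ and index $I$. For $\Lambda,\Lambda_R\le\Lambda_0$ the difference from the limit is at most*

$$\frac{\Lambda+\Lambda_R}{\Lambda_0}\,\Lambda^\omega\,\mathcal P\,\Big(1+\frac{\|y\|}\Lambda\Big)^A\exp\frac{I\|{\rm Im}\,y\|^2}{\Lambda^2}, \tag{9}$$

*where $\mathcal P$ is a polynomial in $|\ln(\Lambda/\Lambda_R)|$ and $\ln(\Lambda_0/\Lambda_R)$.*

The proof is in Appendix A. Suppose that the least eigenvalue $M_0^2$ of $\mathcal M$ is positive. For real momenta and $m>0$, the right hand side of (3) then carries a factor $e^{-M_0^2m^2/\Lambda^2}$. Hence the limit $\Lambda\to0$ exists and commutes with $\Lambda_0\to\infty$. From now on $\Lambda_0=\infty$.

### B. Renormalization group equation

In this subsection we consider the most general theory of scalars and spinors with $\mathcal M>0$. We take $\rho=V+\hbar\,m^3h\cdot\int\phi$, where the last term is the linear term in the scalar fields.

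We use two kinds of variations $\delta$.

- Derivatives with respect to the parameters, namely the mass matrices and the cubic, quartic and Yukawa couplings. For the linear term we take $\delta=\hbar^{-1}\partial_h$ and $\delta S=m^3\int\phi$.
- Changes of field $\phi\to\phi+\gamma\phi$, with $\gamma$ Hermitian in flavor space (real for scalars). Here $\delta L=L'\gamma\phi$, $\delta Q=\gamma^TQ+Q\gamma$ and $\delta\Delta^\Lambda=-\gamma\Delta^\Lambda-\Delta^\Lambda\gamma^T$.

Let $\delta_i$ be a basis of these variations. The second kind produces all kinetic terms and the first kind all other terms, so the $\delta_iS$ form a basis of $\mathcal V$. Define

$$\begin{aligned}
X&=\delta\Delta^\Lambda+\Delta^\Lambda\,\delta Q\,\Delta^\Lambda,\\
O_\delta&=\delta L+\tfrac12\phi\,\delta Q\,\phi-\phi\,\delta Q\,\Delta^\Lambda L'+\tfrac12L'XL'-\tfrac\hbar2{\rm tr}\,XL''.
\end{aligned} \tag{10}$$

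At $\Lambda=\Lambda_R$ define $\hat\beta$ and $\alpha$ by

$$\pi(\Lambda\partial_\Lambda L)=\sum_j\hat\beta_j\,\delta_jS,\qquad \pi O_{\delta_i}=\delta_iS+\sum_j\alpha_{ji}\,\delta_jS. \tag{11}$$

**Theorem 2.** *One has $\alpha=O(\hbar)$. With $b=(1+\alpha)^{-1}\hat\beta$, the effective renormalization group equation*

$$\Lambda_R\partial_{\Lambda_R}L+\sum_ib_iO_{\delta_i}=0 \tag{12}$$

*holds for every $\Lambda>0$. At $\Lambda=0$ the generator of the connected Green functions satisfies*

$$\Big(\Lambda_R\partial_{\Lambda_R}+\sum_ib_i\delta_i\Big)W[J]=0, \tag{13}$$

*where a change of field acts as $-(\gamma^TJ)\cdot\delta/\delta J$. The coefficients $b_i$ of the dimensionless couplings and of the fields are mass-independent. The beta functions of the dimensionful parameters are polynomials in these parameters.*

We need the following uniqueness statement, proved in Appendix A.

**Lemma 1.** *Let $O$ solve (4) up to field-independent terms. Suppose its vertices have the form (6) with $\nu=\omega$, with $g_j$ smooth and polynomially bounded for real arguments. If $\pi O=0$ at $\Lambda_R$, all its vertices vanish.*

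*Proof of Theorem 2.* Since $\mathcal M>0$, Appendix A applies uniformly in a complex neighborhood of the parameters, with larger indices. The derivatives of the vertices with respect to the parameters are therefore scaling functions of finite index.

Write $\Delta^\Lambda=\Delta-e^{-H/\Lambda^2}\Delta$ and use $\delta\Delta+\Delta\,\delta Q\,\Delta=0$. Every term of $X$ then contains $e^{-H/\Lambda^2}$ or its variation. So the trace in (10) converges, and the vertices of $O_\delta$ have the form required in Lemma 1.

With $\partial=\delta/\delta\phi$ we have

$$O_\delta\,e^{-L/\hbar}=\Big(-\hbar\delta+\tfrac12\phi\,\delta Q\,\phi+\hbar\,\phi\,\delta Q\,\Delta^\Lambda\partial+\tfrac{\hbar^2}2\partial X\partial\Big)e^{-L/\hbar}.$$

The commutators of $\Lambda\partial_\Lambda-\frac\hbar2\partial\dot\Delta\partial$ with these four terms are, in order,

$$\begin{gathered}
-\tfrac{\hbar^2}2\partial\,\delta\dot\Delta\,\partial,\qquad -\hbar\,\phi\,\delta Q\,\dot\Delta\partial+{\rm const},\\
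\hbar\,\phi\,\delta Q\,\dot\Delta\partial-\hbar^2\partial\dot\Delta\,\delta Q\,\Delta^\Lambda\partial,\qquad \tfrac{\hbar^2}2\partial\,\delta\dot\Delta\,\partial+\hbar^2\partial\dot\Delta\,\delta Q\,\Delta^\Lambda\partial .
\end{gathered}$$

Their sum is a constant, so $O_\delta$ solves (4) up to field-independent terms.

A tree graph with vertices in $\mathcal V$ and at least one line has no marginal part, because the product of its vertices is a homogeneous polynomial of degree greater than $\omega$. Hence $\alpha=O(\hbar)$.

Since $\rho$ does not depend on $\Lambda_R$, we have $\pi(\Lambda_R\partial_{\Lambda_R}L)=-\pi(\Lambda\partial_\Lambda L)$ at $\Lambda_R$. The left hand side of (12) thus has zero marginal part at $\Lambda_R$, and it vanishes by Lemma 1.

For $W^\Lambda[J]=\frac12J\Delta^\Lambda J-L[\Delta^\Lambda J]$, substitution in (10) gives, at $\phi=\Delta^\Lambda J$,

$$O_\delta+\delta W^\Lambda=\tfrac12(J-L')X(J-L')-\tfrac\hbar2{\rm tr}\,XL''. \tag{14}$$

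For $\Lambda\to0$ the kernel $X$ is exponentially small, while the vertices grow at most like a power of $1/\Lambda$. So (12) becomes (13).

Finally, the recursion of Appendix A shows that the Taylor coefficients of the vertices in $m$ are polynomials in the parameters. The vertices depend on $m$ only through the dimensionful parameters, so the last two assertions follow by counting dimensions. ∎

### C. Cut-off functions with compact support

The rigorous results of [2] concern $g\phi^4$ with the hard propagator $\tilde\Delta^\Lambda=(1-\chi(H/\Lambda^2))/H$. Here $\chi$ is smooth, has compact support and equals $1$ near zero. The Green functions of that scheme are among ours, for a suitable $\rho$.

Indeed, $\tilde\Delta^\Lambda-\Delta^\Lambda$ is smooth, homogeneous in $(\Lambda,p,m)$ and of Gaussian decrease. Let $\tilde L$ be the sum of the connected graphs with these lines and with vertices $L$ at scale $\Lambda$. It solves the flow equation for $\tilde\Delta^\Lambda$ and has the form (6) with smooth $g_j$. For $m>0$ it has the same limit as $L$ for $\Lambda\to0$.

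At order $l$ the constant $\rho^{(l)}$ enters only through tree graphs. Hence $\pi\tilde L^{(l)}-\rho^{(l)}$ depends only on lower orders, and we can choose $\rho$ so that $\pi\tilde L=V$ at $\Lambda_R$.

Then $\tilde L$ is the solution of [2]. By induction on the height, the difference of two corresponding vertices is independent of $\Lambda$. Its derivatives of order greater than $\omega$ vanish for $\Lambda\to\infty$, by (6) and by the ultraviolet bounds of [2]. Its remaining Taylor coefficients vanish by the renormalization conditions.

## II. The expansion in the mass

### A. Statement

Consider any theory of Section I A, with any $\rho$. We study two kinds of Green functions, with an even number of spinor fields.

**(a) Momentum space.** Let $P_1,\dots,P_k$, $k\ge2$, be real momenta with zero sum. Let $\eta>0$ be the least value of $|\sum_{i\in Z}P_i|$ over the proper non-empty subsets $Z$. Put $G^\Lambda(m)=L_k^{(l)}(\Lambda;P,m)$.

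**(b) Position space.** Let $f_1,\dots,f_k$, $k\ge1$, be smooth functions supported in a ball of radius $R$; their supports may overlap. Let $G^\Lambda(m)$ be the coefficient of $\hbar^l$ in $\langle\phi(f_1)\cdots\phi(f_k)\rangle$, computed with the propagator $\Delta^\Lambda$.

If all fields are massive, we define $G(m)=\lim_{\Lambda\to0}G^\Lambda(m)$. If some fields are massless, the existence of this limit depends on the model and on $\rho$. We will show that in all cases, for $m$ in the ranges stated below,

$$G^\Lambda(m)=\sum_{i,j\ge0}G^{[ij]}(m)\,t^i\ln^jt+o(1),\qquad t=m^2/\Lambda^2\to\infty, \tag{15}$$

with a finite sum. We define $G(m)$ as the *finite part* $G^{[00]}(m)$. It equals the limit whenever the limit exists.

**Theorem 3.** *There is an absolute constant $c$ such that the following holds, with $N=3(l+k)$ and $K=(cN)^{3N}$. The massless Green function $G_0=\lim_{\Lambda\to0}G^\Lambda(0)$ exists, and*

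$$G(m)=G_0+\sum_{\nu\ge1}\sum_{j=0}^AG_{\nu j}\,m^\nu\ln^j\frac m{\Lambda_R}. \tag{16}$$

*This equality holds for $0<m<\eta/K$ in case (a), and for all $m>0$ in case (b). The coefficients satisfy*

$$\text{(a)}\quad|G_{\nu j}|\le C\Big(\frac K\eta\Big)^\nu,\qquad\qquad\text{(b)}\quad|G_{\nu j}|\le C\,\frac{(KR)^\nu}{\nu!}. \tag{17}$$

*The constants $A$ and $C$ do not depend on $\nu$ or $m$. In $g\phi^4$ only even $\nu$ occur.*

Thus $G$ is a polynomial in $\ln m$. Its coefficients are holomorphic for $|m|<\eta/K$ in case (a), and entire of exponential type in case (b). In particular, continuation around $m=0$ inside these domains meets no singularity on any sheet of the logarithm. The model, the mass ratios, $\rho$ and $\Lambda_R$ enter only through $A$ and $C$.

By Section I C the theorem applies to the scheme of [2]. The massless limit found there is the first term of (16).

### B. Low order examples

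The tree six-point function of $g\phi^4$ is $-g^2\sum(P_Z^2+m^2)^{-1}$, where $P_Z$ runs over the sums of three momenta, up to sign. If the least partial sum is one of these, the radius of convergence is exactly $\eta$. So the dependence on $\eta$ in (17) cannot be improved.

The one-loop bubble gives, with $v=(1+4m^2/P^2)^{1/2}$,

$$\int_0^1dx\,\ln\big(m^2+x(1-x)P^2\big)=(1-v)\ln m^2+v\ln\frac{P^2(1+v)^2}4-2 .$$

This has the form (16), with radius $|P|/2$.

In position space the coefficient of $\ln m$ in the free propagator is

$$\frac{m\,I_1(m|x|)}{4\pi^2|x|}=\frac1{8\pi^2}\sum_{i\ge0}\frac{m^{2i+2}|x|^{2i}}{4^i\,i!\,(i+1)!},$$

where $I_1$ is the Bessel function. Since $4^ii!(i+1)!\le(2i+2)!$, non-negative test functions with disjoint supports show that $1/\nu!$ in (17) cannot be improved beyond an exponential factor.

## III. Proof of the expansion theorem

### A. Kernels with soft legs

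We embed $G^\Lambda$ in a family of kernels $O_n^{(l')}(\Lambda;y)$ with $n\ge0$ additional legs, which we call soft, so that $G^\Lambda=O_0^{(l)}$. The soft momenta are unconstrained, and $d$ now denotes the total dimension of the soft legs.

In case (a) we choose the unit of mass so that $\eta^2=16(4N+5)$, and set

$$O_n^{(l')}(\Lambda;y)=L^{(l')}_{k+n}\Big(\Lambda;P_1,\dots,P_{k-1},P_k-\sum p_i,\,p_1,\dots,p_n,m\Big). \tag{18}$$

The height of this kernel is $I=3l'+n+k-3$.

In case (b) we center the ball at the origin and choose the unit so that $kR=1$. Starting from $O=1$ we apply, for $f=f_1,\dots,f_k$, the map

$$O\mapsto\big(\phi(f)-f\Delta^\Lambda L'\big)O+\hbar\,f\Delta^\Lambda O'. \tag{19}$$

By Gaussian integration by parts, the result at $\phi=0$ is $\langle\phi(f_1)\cdots\phi(f_k)\rangle$. The limit $\Lambda_0\to\infty$ passes under the integrals by (9). The height of $O_n^{(l')}$ is defined as $I=3l'+n$.

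The map (19) preserves the solutions of (4), including their field-independent part. In fact $\Lambda\partial_\Lambda-\mathcal K$, applied to its two terms, gives $\mp\hbar(f-L''\Delta^\Lambda f)\dot\Delta O'$.

In both cases we therefore have

$$\Lambda\partial_\Lambda O=\mathcal KO+\mathcal S. \tag{20}$$

In case (b), $\mathcal S=0$. In case (a), $\mathcal S$ collects the bilinear terms of (3) in which each of the two vertices carries some of the legs $P_i$.

The equation for a kernel of height $I$ involves, through $\mathcal KO$, only kernels of lower height with at least one soft leg. The height of $G^\Lambda$ is at most $N-3$, so we consider only $I\le N-3$.

Define the weight

$$w_{\epsilon,B}(z)=\exp\big(\epsilon\|{\rm Re}\,z\|^2+B\|{\rm Im}\,z\|^2\big),\qquad z=y/\Lambda .$$

Any polynomial in $\|z\|$ is bounded by $Cw_{\epsilon,1}$, for each $\epsilon>0$. We claim that for $(4N+5)^{-1}\le\epsilon\le1$ the kernels of height $I$ obey

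$$|O|\le C\Lambda^{-A}e^{\Lambda^2/2}\,w_{\epsilon,I+2}(z),\qquad|\mathcal S|\le Ce^{-3/\Lambda^2}e^{\Lambda^2/2}\,w_{\epsilon,I+2}(z). \tag{21}$$

In case (a) the first bound follows from Theorem 1, since the $P_i$ are real. In a term of $\mathcal S$, the line carries a partial sum of the $P_i$, of length at least $\eta$, plus a partial sum of the $p_i$. With $x=\|{\rm Re}\,z\|$, its Gaussian factor is at most

$$\exp\big(-(\eta/\Lambda-x)_+^2\big)\le\exp\Big(-\frac{\epsilon\eta^2}{4\Lambda^2}+\frac{\epsilon x^2}2\Big).$$

Since $\epsilon\eta^2/4\ge4$, the second bound follows.

In case (b) a kernel is a finite sum of products of at most $k$ factors. A factor is a Fourier transform $\hat f_i$, a pairing $\hbar f_i\Delta^\Lambda f_j$, or a vertex $L^{(l_1)}$ with $n_1$ soft legs and $k_1\ge1$ legs integrated against $\Delta^\Lambda\hat f_i$.

In a factor of the last kind we solve momentum conservation for one of the $k_1$ legs. The remaining integrals are over real momenta. They converge because $|\hat f(q)|\le C_s(1+|q|)^{-s}e^{R|{\rm Im}\,q|}$ for all $s$. Such a factor has order $l_1+k_1-1$ in $\hbar$, and its vertex and propagators have total index

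$$(3l_1+n_1+k_1-3)+k_1\le3(l_1+k_1-1)+n_1 .$$

So the indices of all factors add up to at most $I$. The test functions contribute at most $e^{\|{\rm Im}\,y\|}\le\exp(\Lambda^2/4+\|{\rm Im}\,z\|^2)$. This proves (21).

### B. Expansion in the Wilsonian scale

Put $\sigma=-1$ in case (a) and $\sigma=1$ in case (b). Let $a_D=D^{-\sigma D/2}$ for $D\ge1$ and $a_D=1$ for $D\le0$. Let $\ell(\Lambda)=1+|\ln\Lambda|$.

Consider a function $u(\Lambda;y)$, continuous for $\Lambda>0$ and entire in $y$. We say that $u\in\mathcal E_{\nu_0}(K,\epsilon,B)$ if there are scaling functions $u_\nu=\Lambda^\nu\sum_{j\le A}g_{\nu j}(z)\ln^j\Lambda$, $\nu\ge\nu_0$, such that

$$\begin{aligned}
|g_{\nu j}(z)|&\le CK^\nu a_\nu\,w_{\epsilon,B}(z),\\
\Big|u-\sum_{\nu<D}u_\nu\Big|&\le CK^Da_D\,\Lambda^D\,\ell(\Lambda)^Ae^{\Lambda^2}\,w_{\epsilon,B}(z)\qquad(D\ge\nu_0).
\end{aligned} \tag{22}$$

Here $\nu$ and $D$ are integers, and $A$ and $C$ are independent of $\nu$, $D$, $\Lambda$ and $y$. In this definition and in the next lemma $K$ is an arbitrary parameter. The $u_\nu$ are unique, since they give the asymptotic expansion of $u$ for $\Lambda\to0$ at fixed $z$.

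These classes are preserved by integration of the flow, as we prove in Appendix B.

**Lemma 2.** *Let $K,B\ge1$, $0<\zeta\le\epsilon\le1$ and $\nu_0\le1$. Suppose that*

$$\Lambda\partial_\Lambda u=r\in\mathcal E_{\nu_0}(K,\epsilon,B),\qquad|u|\le C\Lambda^{-A}e^{\Lambda^2/2}w_{\epsilon,B}(z).$$

*Then $u\in\mathcal E_{\min(\nu_0,0)}(c_0KB/\zeta,\ \epsilon+\zeta,\ B+1)$, and $\Lambda\partial_\Lambda u_\nu=r_\nu$. If $\nu_0=1$, the term $u_0$ is a constant.*

Set

$$\epsilon_I=\frac1{4(N+1-I)},\qquad K_I=(c_1N^3)^{I+1}. \tag{23}$$

**Proposition.** *A kernel of height $I$ with $n\ge1$ belongs to $\mathcal E_{1-d}(K_I,\epsilon_I,3I+3)$. For $n=0$ it belongs to $\mathcal E_0(K_I,\epsilon_I,3I+3)$, and its term of degree zero is a constant.*

*Proof.* We use induction on $I$, with $K_{-1}=1$. Define $\epsilon$ by $1/\epsilon=1/\epsilon_I+1$. We show that each term on the right hand side of (20) belongs to $\mathcal E_{1-d}(2K_{I-1},\epsilon,3I+2)$.

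*Bilinear terms.* A kernel of height $I_1$ is multiplied by $\dot\Delta_{ab}$ and by a vertex of height $I_2=I-1-I_1$. Let $d_1$ and $d_2$ be the dimensions of the external soft legs of the kernel and of the vertex. The expansion of the product starts at degree

$$(1-d_1-d_a)+(d_a+d_b-4)+(4-d_b-d_2)=1-d .$$

All partial sums of momenta in the three factors are, up to sign, partial sums of the $p_i$. The weight is therefore at most $w_{\epsilon_{I-1},3I+1}$ times a polynomial, hence at most $Cw_{\epsilon,3I+2}$.

The degrees are shifted by a fixed integer $s$. Since $a_\nu/a_{\nu+s}$ grows at most like a power of $\nu$, the shift is absorbed by doubling $K_{I-1}$.

*Loop term.* A kernel of height $I-1$ is integrated against $\dot\Delta_{ab}$ over a real momentum $\Lambda q$. This raises all degrees by $d_a+d_b$, so the expansion again starts at $1-d$. With $x=\|{\rm Re}\,z\|$, the Cauchy–Schwarz inequality gives

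$$\epsilon_{I-1}(x+|q|)^2\le\frac{x^2}{1/\epsilon_I+2}+\frac{q^2}2 .$$

The factor $e^{-q^2}$ in $\dot\Delta$ makes the integral converge, and the weight is again at most $Cw_{\epsilon,3I+2}$.

*The term $\mathcal S$.* For $\sigma=-1$ and $D\ge1$ we have

$$e^{-1/\Lambda^2}\le a_D\Lambda^D. \tag{24}$$

Together with (21), this shows that $\mathcal S$ satisfies (22) with all terms $u_\nu$ equal to zero.

Now apply Lemma 2, using the first bound in (21). We take $B=3I+2$ and $\zeta=\epsilon_I-\epsilon=\epsilon\epsilon_I\ge(4N+5)^{-2}$. Then $2c_0B/\zeta\le c_1N^3$ for a suitable absolute $c_1$, which closes the induction. ∎

For $\nu\ge0$, let $O_{[\nu]}$ be the family formed by the terms of degree $\nu-d$ of all the kernels. The expansion of $\mathcal KO$ was obtained term by term, and that of $\mathcal S$ is zero. Hence each $O_{[\nu]}$ solves (4), and the remainder

$$\bar O_D=O-\sum_{\nu<D}O_{[\nu]}$$

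solves (20).

Let $G_0$ be the constant term of $O_0^{(l)}$. The bound (22) with $D=1$ and $y=0$ shows that $G^\Lambda(0)\to G_0$ for $\Lambda\to0$.

### C. Integration of the soft modes

Let $m>0$. For a family of kernels $U$, let $\mathcal G_{\Lambda'\Lambda}U$ be the solution of (4) at scale $\Lambda'\le\Lambda$ which equals $U$ at scale $\Lambda$. It is unique, because the system is triangular in the height. The next lemma is proved in Appendix C.

**Lemma 3.** *Let $\mu=m/\Lambda\ge1$. Suppose the kernels of $U$ are entire in the momenta, and those of height $I$ are bounded by $\Theta\,\Lambda^{-d}\,w_{\epsilon_I,3I+3}(p/\Lambda,\mu)$. Then, for $\tau=\Lambda^2/\Lambda'^2\ge1$,*

$$\begin{gathered}
(\mathcal G_{\Lambda'\Lambda}U)_0^{(l)}=\sum_{0\le i,j\le A}T_{ij}\,\tau^i\ln^j\tau+T(\tau),\\
|T_{ij}|+\tau^{1/2}|T(\tau)|\le C\,\Theta\,\ell(m)^Ae^{\mu^2},
\end{gathered} \tag{25}$$

*with $A$ and $C$ independent of $U$, $m$, $\Lambda$ and $\tau$.*

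With $t=m^2/\Lambda'^2$ we have $\tau=t/\mu^2$. The finite part of (25) is therefore $\sum_jT_{0j}(-\ln\mu^2)^j$.

*The terms.* Apply the lemma to $O_{[\nu]}$ with $\Lambda=m$. By Appendix C, the $T_{ij}$ are multilinear in the vertices, taken at momenta measured in units of $m$. Apart from an overall factor $m^\nu$, these vertices depend on $m$ only through bounded powers of $\ln m$.

So the finite part of $(O_{[\nu]})^{(l)}_0$ is $m^\nu F_\nu(\ln m)$, where $F_\nu$ is a polynomial whose degree is bounded independently of $\nu$. In particular $F_0=G_0$.

*The remainder.* Let $D\ge1$. Assume $m\le1$ in case (a) and $m\le D$ in case (b). Choose

$$\Lambda_1=m/\sqrt D .$$

Equation (20) gives

$$\bar O_D(\Lambda')=\mathcal G_{\Lambda'\Lambda_1}\bar O_D(\Lambda_1)-\int_{\Lambda'}^{\Lambda_1}\frac{d\Lambda}\Lambda\,\mathcal G_{\Lambda'\Lambda}\mathcal S(\Lambda). \tag{26}$$

By the Proposition, Lemma 3 applies to the first term with

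$$\mu^2=D,\qquad\Theta=C(2K_{N-3})^Da_D\Lambda_1^D\,\ell(\Lambda_1)^Ae^{\Lambda_1^2}.$$

Here $e^{\Lambda_1^2}\le e^D$ and $\ell(\Lambda_1)\le\ell(m)\ell(D)$.

The second term occurs only in case (a). There $\Lambda\le m\le1$, so by (21) the lemma applies to $\mathcal S(\Lambda)$ with $\Theta e^{\mu^2}\le Ce^{-2/\Lambda^2}$. The terms $T(\tau)$ contribute $O(\Lambda')$ to the integral. In the other terms the integration can be extended down to $\Lambda=0$, with an error which vanishes for $\Lambda'\to0$. So the integral has an expansion of the form (15). By (24), its finite part is at most

$$C\ell(m)^Ae^{-1/\Lambda_1^2}\le C\ell(m)^Aa_D\Lambda_1^D .$$

This proves (15). Since $a_D\Lambda_1^D=m^DD^{-(1+\sigma)D/2}$, it also gives

$$\Big|G(m)-\sum_{\nu<D}m^\nu F_\nu(\ln m)\Big|\le C\,\ell(m)^A\,(c_2K_{N-3}\,m)^D\,D^{-(1+\sigma)D/2}, \tag{27}$$

with $A$ and $C$ independent of $D$ and $m$, and with $c_2\ge1$.

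The right hand side tends to zero for $D\to\infty$ if $c_2K_{N-3}m<1$ in case (a), and for every $m$ in case (b). Subtracting (27) at two consecutive values of $D$ bounds $F_\nu(\ln m)$ for $\frac12\le m\le1$. Since the degree of $F_\nu$ is bounded, its coefficients are at most $C(2c_2K_{N-3})^\nu\nu^{-(1+\sigma)\nu/2}$.

To restore the units we replace $m$ by $4\sqrt{4N+5}\,m/\eta$ in case (a) and by $kRm$ in case (b). As $K_{N-3}=(c_1N^3)^{N-2}$, we obtain (16) and (17) with $K=(cN)^{3N}$.

*Parity.* For a scaling function of degree $\nu$, consider the property $u(\Lambda;-y)=(-1)^\nu u(\Lambda;y)$. It holds for $\dot\Delta$ and for homogeneous polynomials. It is preserved by products, by loop integrals and by the constructions in Appendices A and B. So it holds for every term of every kernel. In $g\phi^4$ these terms are also even in $m$. For $n=0$ we have $y=m$, so the terms with odd $\nu$ vanish. This completes the proof of Theorem 3. ∎

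## IV. Conclusion

We have extended the mass-independent HS scheme to general renormalizable actions, and we have shown that at each loop order the massive Green functions are the sums of their expansions around the massless theory. The domain of convergence is controlled by the smallest partial sum of the momenta, and it is unbounded in position space.

The theorem concerns a fixed loop order and says nothing about the sum over loops. We do not claim that the growth of $K$ with $l$ is optimal.

For gauge theories the theorem holds for every $\rho$, and hence for any choice which satisfies the effective Ward identities [19]. We have not proved that such a choice exists. When some fields stay massless, infrared finiteness at $m>0$ must be checked in the model; once it holds, the massless limit and the convergence of the expansion follow.

## Appendix A: Renormalization

*Proof of Theorem 1.* We use induction on the height. Consider a vertex of height $I$ and degree $\omega$. Let $r$ be the right hand side of (3), formed with the limits of the vertices of lower height.

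The partial sums of the momenta in each factor are, up to sign, partial sums of the external momenta, possibly shifted by the real loop momentum. So the indices add, and the loop integral converges by the Gaussian factor in $\dot\Delta$. Thus $r$ is a scaling function of degree $\omega$ and index $I$.

Put $r_>=r-\sum_{s\le\omega}[r]_s$. It obeys the same bound as $r$, with the extra factor $(\|y\|/\Lambda)^{\max(\omega+1,0)}$. This follows from the Schwarz lemma for $\|y\|\le\Lambda$ and from Cauchy's estimates otherwise. Hence, apart from logarithms, the bound on $r_>$ at a scale $\Lambda'\ge\Lambda$ is at most $\Lambda/\Lambda'$ times the bound at $\Lambda$. Define

$$L_n^{(l)}=\rho_n^{(l)}-\int_\Lambda^\infty\frac{d\Lambda'}{\Lambda'}r_>+\int_{\Lambda_R}^\Lambda\frac{d\Lambda'}{\Lambda'}[r]_\omega+\sum_{s<\omega}\int_0^\Lambda\frac{d\Lambda'}{\Lambda'}[r]_s , \tag{28}$$

where $\rho_n^{(l)}$ is the corresponding vertex of $\rho$. The last integrals converge because $[r]_s$ is proportional to $\Lambda'^{\,\omega-s}$, up to logarithms. The change of variable $\Lambda'=x\Lambda$ shows that (28) is a scaling function of degree $\omega$ and index $I$.

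For finite $\Lambda_0$, conditions (8) force the same formula, with upper limit $\Lambda_0$ in the first integral and with the right hand side $r^{\Lambda_0}$ in place of $r$. By induction, and since $\Lambda+\Lambda_R\le2\Lambda_0$, the difference $r^{\Lambda_0}-r$ obeys (9). Its tail has the same extra factor as above.

In the first integral we use $(\Lambda'+\Lambda_R)\Lambda/\Lambda'\le\Lambda+\Lambda_R$, and the integration costs a factor $\ln(\Lambda_0/\Lambda)$. The omitted range $\Lambda'>\Lambda_0$ gives a factor $\Lambda/\Lambda_0$. In the other integrals $\Lambda'+\Lambda_R\le2(\Lambda+\Lambda_R)$. This proves (9) at height $I$. ∎

*Proof of Lemma 1.* We use induction on $3l+n$. If the lower vertices vanish, $O_n^{(l)}$ is independent of $\Lambda$. By (6), its derivatives of order greater than $\omega$ tend to zero for $\Lambda\to\infty$, so it is a polynomial of degree at most $\omega$. Its terms of degree less than $\omega$ tend to zero for $\Lambda\to0$. Its term of degree $\omega$ vanishes at $\Lambda_R$. ∎

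## Appendix B: Integration of the flow

We prove Lemma 2. Write $w=w_{\epsilon,B}$, $b=B+1$ and $\theta=(b/\zeta)^{1/2}$. Then

$$e^{\zeta\|z\|^2}\le w(z)\le e^{b\|z\|^2},\qquad w(z)\,e^{\zeta\|z\|^2}\le w_{\epsilon+\zeta,B+1}(z).$$

**Step 1: primitives of the terms.** We solve $\Lambda\partial_\Lambda v_\nu=r_\nu$ with a scaling function $v_\nu=\Lambda^\nu\sum_jh_{\nu j}(z)\ln^j\Lambda$.

On the Taylor term of degree $s$ in $z$, the operator to be inverted is $\nu-s+\partial/\partial\ln\Lambda$. It acts on polynomials in $\ln\Lambda$ of degree at most $A$. We invert it by a finite geometric series if $s\ne\nu$, and by integration from $\ln\Lambda=0$ if $s=\nu$. These inverses are bounded uniformly in $\nu$ and $s$.

Cauchy's estimate on the circle of radius $2$ bounds the Taylor terms of the coefficients of $r_\nu$ by $2^{-s}CK^\nu a_\nu e^{4b\|z\|^2}$. Summing over $s$ gives $|h_{\nu j}|\le CK^\nu a_\nu e^{4b\|z\|^2}$.

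To recover the weight $w$ we use the identity

$$v_\nu(\Lambda;y)=v_\nu(2\theta\Lambda;y)-\int_\Lambda^{2\theta\Lambda}\frac{d\Lambda'}{\Lambda'}\,r_\nu(\Lambda';y).$$

We have $4b/(2\theta)^2=\zeta$, and $w(y/\Lambda')\le w(y/\Lambda)$ for $\Lambda'\ge\Lambda$. Comparing the powers of $\ln\Lambda$ we get

$$|h_{\nu j}(z)|\le C(2\theta K)^\nu a_\nu\,w(z). \tag{29}$$

**Step 2: truncation.** Fix $D\ge1$. We write $X\lesssim X'$ if $X\le Cc^DX'$, with $c$ absolute and $C$ independent of $D$, $s$, $\Lambda$ and $y$. Put

$$\Lambda_D=D^{\sigma/2},\qquad\bar u=u-\sum_{\nu<D}v_\nu,\qquad\bar r=\Lambda\partial_\Lambda\bar u=r-\sum_{\nu<D}r_\nu .$$

Then $a_D\Lambda_D^D=1$. Moreover $e^{\Lambda_D^2}$, $\Lambda_D^{-A}$ and $\ell(\Lambda_D)^A$ are all $\lesssim1$. So is $a_\nu\Lambda_D^\nu$ for $\nu_0\le\nu<D$, because $(D/\nu)^{\nu/2}\le e^{D/2}$ for $\nu\ge1$.

The hypotheses and (29) now give

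$$|\bar u|\lesssim(\theta K)^Da_D\Lambda^D\ell(\Lambda)^Ae^{\Lambda^2}w(z)\qquad(\Lambda\ge\Lambda_D), \tag{30}$$

$$|\bar r|\lesssim K^Da_D\Lambda^D\ell(\Lambda)^A\,w(z)\qquad(\Lambda\le\Lambda_D). \tag{31}$$

Let $\xi(z)=\|z\|(b/D)^{1/2}$. If $g$ is entire and $|g|\le w$, then $|g|\le e^D$ on the ball $\xi\le1$. With $[g]_{\ge D}=g-\sum_{s<D}[g]_s$, it follows that

$$|[g]_s|\le e^D\xi^s,\qquad|[g]_{\ge D}|\le(D+1)e^D\xi^D\,w. \tag{32}$$

The first bound is Cauchy's estimate. The second follows from it by subtraction for $\xi\ge1$, and by the Schwarz lemma for $\xi\le1$. Since $\xi^2=\theta^2\zeta\|z\|^2/D$, we also have

$$\xi(z)^s\le\theta^De^{\zeta\|z\|^2}\qquad(0\le s\le D). \tag{33}$$

**Step 3: the integration constants.** Let $0\le s<D$. By (31) and (32), $[\bar r]_s$ is of order $\Lambda^{D-s}\ell(\Lambda)^A$ at fixed $y$. So the homogeneous polynomial $\kappa_s(y)=\lim_{\Lambda\to0}[\bar u]_s$ exists, and

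$$\big|[\bar u]_s-\kappa_s\big|\lesssim K^Da_D\Lambda^D\ell(\Lambda)^A\,\xi(z)^s\qquad(\Lambda\le\Lambda_D). \tag{34}$$

It does not depend on the choice of $D>s$, because $[v_\nu]_s\to0$ for $\nu>s$. At $\Lambda=\Lambda_D$, the bounds (30), (32) and (34) give

$$|\kappa_s(y)|\lesssim(\theta K)^D\,\xi(y/\Lambda_D)^s. \tag{35}$$

Define $u_\nu=v_\nu+\kappa_\nu$, with $v_\nu=0$ for $\nu<\nu_0$ and $\kappa_\nu=0$ for $\nu<0$. Since $\kappa_\nu(y)=\Lambda^\nu\kappa_\nu(z)$, this is a scaling function of degree $\nu$. If $\nu_0=1$, then $u_0=\kappa_0$ is a constant.

Take $D=s+1$ in (35), and use (33) and $\Lambda_{s+1}^{-s}\le2a_s$. This gives

$$|\kappa_s(z)|\le C(c\,\theta^2K)^sa_s\,e^{\zeta\|z\|^2}.$$

Together with (29), this is the first bound in (22).

**Step 4: the remainder.** We have $u-\sum_{\nu<D}u_\nu=\bar u-\sum_{s<D}\kappa_s$. We claim that

$$\Big|u-\sum_{\nu<D}u_\nu\Big|\lesssim(\theta^2K)^Da_D\Lambda^D\ell(\Lambda)^Ae^{\Lambda^2}\,w(z)\,e^{\zeta\|z\|^2}. \tag{36}$$

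For $\Lambda\ge\Lambda_D$ this follows from (30), (33) and (35), because $\xi(y/\Lambda_D)^s\le(\Lambda/\Lambda_D)^D\xi(z)^s$.

For $\Lambda\le\Lambda_D$, the Taylor terms with $s<D$ are bounded by (33) and (34). For the rest we write

$$[\bar u]_{\ge D}(\Lambda;y)=[\bar u]_{\ge D}(\Lambda_D;y)-\int_\Lambda^{\Lambda_D}\frac{d\Lambda'}{\Lambda'}\,[\bar r]_{\ge D}(\Lambda';y).$$

The product $\Lambda'^D\xi(y/\Lambda')^D$ is independent of $\Lambda'$. So (30)–(32) show that both terms are $\lesssim(\theta K)^Da_D\Lambda^D\xi(z)^D\ell(\Lambda)^{A+1}w(z)$, and (33) gives (36).

It remains to consider the finitely many $D\le0$. For $\Lambda\le1$ the second bound in (22) follows from the case $D=1$. For $\Lambda\ge1$ it follows from the hypothesis on $u$. Since $\theta^2\le2B/\zeta$, the lemma is proved. ∎

## Appendix C: Soft modes

We prove Lemma 3. The solution $\mathcal G_{\Lambda'\Lambda}U$ is the sum of the connected graphs with one vertex $U$, any number of vertices $L$ at scale $\Lambda$, and lines $\Delta^{\Lambda'\Lambda}$.

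The height of a graph is the sum of the heights of its vertices plus its number $E$ of lines. So there are finitely many graphs. If the vertex $U$ has height $I$, then $E\le N-I$, and hence

$$\epsilon_IE\le\tfrac14 .$$

In a graph without external legs, a partial sum of the momenta entering $U$ is a signed sum of distinct line momenta $q_i$. Its square is at most $E\sum q_i^2$. Thus the growth of $U$ uses at most a quarter of the Gaussian decrease of the lines. The same estimate gives absolute convergence when external legs are present.

**Parametric form.** Consider a graph without external legs. Measure the momenta in units of $\Lambda$; all powers of $\Lambda$ cancel. Diagonalize $\mathcal M$, and let $M_i^2\ge0$ be its eigenvalue on the line $i$. Take as loop momenta $\mathbf k$ the momenta of the lines outside a spanning tree. The amplitude is

$$\int_{[1,\tau]^E}d\alpha\;\exp\Big(-\mu^2\sum_i\alpha_iM_i^2\Big)\int d\mathbf k\,\psi(\mathbf k)\,e^{-\mathbf k\cdot\mathcal A\mathbf k},\qquad\mathbf k\cdot\mathcal A\mathbf k=\sum_i(\alpha_i-\tfrac12)q_i^2 .$$

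Here $\psi$ is the product of the vertices, the numerators $Y$ and $\exp(-\frac12\sum q_i^2)$.

Let $\Theta'=\Theta\,\ell(m)^Ae^{\mu^2}$. The weight of $U$ contributes at most $e^{\mu^2/4}$ to the dependence on $\mu$. The other vertices contribute powers of $\mu$ and of $\ell(\Lambda)\le\ell(m)\ell(\mu)$. Therefore

$$|\psi(\mathbf k)|\le C\Theta'e^{-|{\rm Re}\,\mathbf k|^2/8}\qquad\text{for }|{\rm Im}\,\mathbf k|\le1 .$$

Shifting the contour gives $|\hat\psi(\mathbf x)|\le C\Theta'e^{-|\mathbf x|}$. The integral over $\mathbf k$ is a constant times

$$(\det\mathcal A^{-1})^2\int d\mathbf x\,\hat\psi(\mathbf x)\,e^{-\mathbf x\cdot\mathcal A^{-1}\mathbf x/4}, \tag{37}$$

where $\mathcal A$ is regarded as a matrix in the loop indices.

**Sectors.** We use Hepp sectors [20]. In the sector $\alpha_1\le\dots\le\alpha_E$ put $\alpha_i=(s_1\cdots s_i)^{-1}$, with $0<s_i\le1$ and $s_1\cdots s_E\ge1/\tau$.

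We claim that $\mathcal A^{-1}$ extends smoothly to the closed cube $[0,1]^E$. Go through the linear forms $q_E,q_{E-1},\dots$, and keep each one which is independent of those already kept. Use the kept forms $q_{i_1},q_{i_2},\dots$ as coordinates, and let $\mathcal W={\rm diag}(\alpha_{i_1},\alpha_{i_2},\dots)$.

A form $q_i$ has a component along $q_{i_j}$ only if $i\le i_j$. In that case $(\alpha_i-\frac12)/\alpha_{i_j}$ is a polynomial in $s$. So the entries of $\mathcal W^{-1}\mathcal A$ are polynomials in $s$. Since $\mathcal A\ge\mathcal W/2$, its determinant is at least $2^{-E}$. Hence $\mathcal A^{-1}=(\mathcal W^{-1}\mathcal A)^{-1}\mathcal W^{-1}$ is smooth on the closed cube, as claimed.

It follows that (37) is smooth there. So are the factors $\exp(-\mu^2M_i^2/(s_1\cdots s_i))$, whose derivatives are bounded uniformly for $\mu\ge1$. Including the Jacobian, the sector contributes

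$$\int_{s_1\cdots s_E\ge1/\tau}ds\;\Phi(s)\prod_is_i^{-n_i},$$

where the $n_i$ are positive integers and each derivative of $\Phi$ is bounded by $C\Theta'$.

**Expansion in $\tau$.** Apply Taylor's formula to $\Phi$ in each variable $s_i$, with remainder of order $n_i$. The integrand becomes a finite sum of terms. Each term is a product of negative integer powers of some of the variables, times a function of the other variables $s'$ which is bounded by $C\Theta'$.

Let $x$ be the product of the variables $s'$. For $\tau x\ge1$, the integral over the first group of variables is a polynomial in $\tau x$ and $\ln(\tau x)$. Integrating it over the whole cube of $s'$, instead of the region $\tau x\ge1$, gives a polynomial in $\tau$ and $\ln\tau$ with coefficients bounded by $C\Theta'$. The error is at most

$$C\Theta'\int_{\tau x<1}ds'\,\big(1+|\ln(\tau x)|\big)^A\le C\Theta'\int ds'\,(\tau x)^{-1/2}\le C\Theta'\tau^{-1/2}.$$

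Summing over sectors and graphs proves (25). All these operations are linear in $\psi$, so the $T_{ij}$ are multilinear in the vertices. ∎

## References

[1] S. Weinberg, Phys. Rev. D8 (1973) 3497.

[2] M. Pernici and M. Raciti, *Wilsonian flow and mass-independent renormalization*, hep-th/9803212.

[3] J.H. Lowenstein and P.K. Mitter, Ann. Phys. 105 (1977) 138.

[4] J. Polchinski, Nucl. Phys. B231 (1984) 269.

[5] G. Keller, C. Kopper and M. Salmhofer, Helv. Phys. Acta 65 (1992) 32.

[6] H. Sonoda, *On the relation between RG and ERG*, hep-th/0612294.

[7] J.C. Collins, Nucl. Phys. B80 (1974) 341.

[8] G. Keller and C. Kopper, Comm. Math. Phys. 161 (1994) 515.

[9] M.B. Fröb, J. Holland and S. Hollands, J. Math. Phys. 57 (2016) 122301.

[10] M.C. Bergère and Y.M.P. Lam, Comm. Math. Phys. 39 (1974) 1.

[11] V.A. Smirnov, Comm. Math. Phys. 134 (1990) 109.

[12] A.N. Kuznetsov, F.V. Tkachov and V.V. Vlasov, preprint FERMILAB-PUB-91/346-T; K.G. Chetyrkin, arXiv:1701.08627.

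[13] R. Guida and N. Magnoli, *All order I.R. finite expansion for short distance behavior of massless theories perturbed by a relevant operator*, hep-th/9511209.

[14] M. Dütsch, *The scaling and mass expansion*, arXiv:1401.1670.

[15] V.A. Smirnov, *Asymptotic expansions in momenta and masses and calculation of Feynman diagrams*, hep-th/9412063.

[16] R.N. Lee, A.V. Smirnov and V.A. Smirnov, *Solving differential equations for Feynman integrals by expansions near singular points*, arXiv:1709.07525.

[17] S. Hollands and C. Kopper, *The operator product expansion converges in perturbative field theory*, arXiv:1105.3375.

[18] J. Holland, S. Hollands and C. Kopper, *The operator product expansion converges in massless $\varphi_4^4$-theory*, arXiv:1411.1785.

[19] C.M. Becchi, in *Elementary particles, Field theory and Statistical mechanics*, eds. M. Bonini, G. Marchesini and E. Onofri, Parma University 1993.

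[20] K. Hepp, Comm. Math. Phys. 2 (1966) 301.
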